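# Bubbling along closed geodesics without a gap condition, and at the second critical exponent itself

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive solutions of $-\Delta_gu+hu=u^q$ on a closed $n$-manifold that concentrate along a nondegenerate closed geodesic, for $q$ near $p=\frac{n+1}{n-3}$. Without symmetry, such solutions were known for $n\ge8$ and $q=p\pm\varepsilon$, with $\varepsilon$ away from resonant values that accumulate at $0$. We obtain them for $n\ge6$ and every small $\varepsilon$. We also treat $q=p$: for a nonempty open set of potentials $h$, this fixed equation has a sequence of solutions of bounded energy that blows up along the geodesic.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge6$. Let $h$ be Hölder continuous, with $-\Delta_g+h$ coercive. We study
$$-\Delta_gu+hu=u^q,\qquad u>0\quad\text{in }M.\tag{1.1}$$
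Throughout, $\Gamma$ is a simple closed geodesic with unit speed parametrization $\gamma:\mathbb R/\ell\mathbb Z\to M$. We assume it is nondegenerate, that is, it has no nonzero periodic normal Jacobi field. Put
$$N=n-1,\quad m=\frac{N-2}2,\quad p=\frac{N+2}{N-2},\quad w(y)=\frac{[N(N-2)]^{m/2}}{(1+|y|^2)^m}\quad(y\in\mathbb R^N).$$
Let $\lambda=\omega^2$, with $\omega>0$, be the positive eigenvalue of $L=\Delta+pw^{p-1}$ on $\mathbb R^N$. Along $\Gamma$ define
$$V=\frac{4(n-2)}{(n-3)(n+1)}\,h-\frac{\mathrm{Scal}_g+\mathrm{Ric}(\dot\gamma,\dot\gamma)}{n+1},\qquad b=\frac{(n-3)^2(n-5)}{4(n+1)}.$$
For $\beta\in\{-1,0,1\}$ and a constant $I$, consider
$$-\ddot\mu+V\mu+\frac{\beta b}{\mu}+\frac I{\mu^2}=0,\qquad \mu>0\ \text{ and }\ell\text{-periodic}.\tag{$E_{\beta,I}$}$$
A solution is *nondegenerate* if the linearized equation has no nonzero periodic solution. We write $\Theta(\mu)=\int_0^\ell\mu^{-1}dt$.

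Let $(t,x)$ be Fermi coordinates on a tube around $\Gamma$. For $\rho>0$ set $r=1+\rho^{-1}\operatorname{dist}(\cdot,\Gamma)$. A family of solutions $u$, with $\rho\to0$ and $|q-p|\le\rho^2$, *bubbles along $\Gamma$ at scale $\rho\mu$* if
$$u\le C\rho^{-m}r^{2-N}\ \text{ on }M,\qquad \sup_{\rm tube}\Big|\rho^mu(t,x)-\mu(t)^{-m}w\Big(\frac{x}{\rho\mu(t)}\Big)\Big|\to0 .$$
Here $\mu$ may depend on $\rho$ but stays between two positive constants. Then $u^{q+1}dv_g$ converges to $\int w^{p+1}$ times arclength on $\Gamma$. In particular the family is bounded in $H^1(M)$.

### Known results

Del Pino, Musso and Pacard [5] constructed bubbling along boundary geodesics for a Dirichlet problem. Dávila, Pistoia and Vaira [2] treated (1.1). They proved that if $n\ge8$ and $(E_{\pm1,0})$ has a nondegenerate solution, then (1.1) with $q=p\pm\varepsilon$ has a solution concentrating along $\Gamma$, provided that $\varepsilon$ is small and satisfies a gap condition
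$$|\varepsilon k^2-\kappa^2|>\nu\sqrt\varepsilon\qquad\text{for all }k\in\mathbb N.$$
Using [4], they verified the hypothesis on $(E_{1,0})$ for generic $V$ lying strictly between two consecutive numbers $-(k\pi/\ell)^2$.

Deng, Musso and Pistoia [3] extended the construction to nondegenerate minimal submanifolds of codimension at least $7$, along a sequence $\varepsilon\to0$. They ask whether blow-up occurs in lower codimension, and whether there are solutions at the critical exponent itself [3, §1, questions (i) and (iii)]. For warped products, where symmetry reduces the problem to concentration at a point, see [6].

The arXiv version of [2] displays a different formula for $V$. Ours is derived in Lemma 5 and agrees with that of [3].

### New results

Call $V$ *elliptic* if the monodromy matrix of $\ddot\nu=V\nu$ over $[0,\ell]$ has trace in $(-2,2)$. By eigenvalue comparison, this includes every $V$ lying strictly between two consecutive numbers $-(k\pi/\ell)^2$, $k\ge0$.

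A nondegenerate solution $\mu_0$ of $(E_{\beta,0})$ continues analytically to solutions $\mu_I$ of $(E_{\beta,I})$ for small $|I|$. Call $\mu_0$ *twisting* if $I\mapsto\Theta(\mu_I)$ is not constant. This holds on an open dense set of nondegenerate pairs $(V,\mu_0)$; see Remark 13.

**Theorem 1.** *Let $n\ge6$. In each case below, for **every** sufficiently small $\varepsilon>0$, equation (1.1) with $q=p+\beta\varepsilon$ has a solution, and these solutions bubble along $\Gamma$ at scale $\sqrt\varepsilon\,\mu$.*

*(a) $\beta=-1$, and $(E_{-1,0})$ has a solution $\mu_0$. Equivalently, $-\partial_t^2+V$ is positive definite. Here $\mu=\mu_0$.*

*(b) $\beta=1$, and $(E_{1,0})$ has a nondegenerate twisting solution $\mu_0$. Here $\mu=\mu_0$.*

*(c) $\beta=1$, and $V$ is elliptic. No nondegeneracy or genericity is assumed for the ODE. Here the functions $\mu=\mu_\varepsilon$ are precompact in $C^1$, and each limit solves $(E_{1,I})$ for some $I\ge0$.*

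**Theorem 2.** *Let $n\ge6$ and $h\in C^2(M)$. Suppose that $(E_{0,1})$ has a nondegenerate solution $\mu_*$. Then (1.1) with **$q=p$** has solutions $u_j$, for all large $j\in\mathbb N$, which bubble along $\Gamma$ at scale $\rho_j\mu_*$, where*
$$\rho_j=\frac{\omega\,\Theta(\mu_*)}{2\pi j}.$$

**Corollary 3.** *For any $(M,g,\Gamma)$ as above, the $h\in C^2(M)$ with $-\Delta_g+h$ coercive and $V$ elliptic form a nonempty open set. For $h$ in an open dense subset of it, the equation $-\Delta_gu+hu=u^{\frac{n+1}{n-3}}$ has a sequence of positive solutions that is bounded in $H^1$ and unbounded in $L^\infty$.*

For geodesics, these results remove the gap condition, answer question (i) of [3] for $n=6,7$, and answer question (iii) affirmatively for an open set of potentials. We do not treat $n=4,5$ or submanifolds of higher dimension. If $\beta=1$, $V$ is not elliptic, and $\mu_0$ is nondegenerate but not twisting, we obtain only a sequence of $\varepsilon$ (Remark 13).

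### Idea of the proof

Resonance comes from the unstable mode of the bubble, which oscillates along $\Gamma$ with total phase $\omega\Theta(\mu)/\rho$. We use the ansatz of [2, 5], but give this mode amplitude $\rho$ instead of $\rho^2$. After averaging, it contributes the term $I/\mu^2$ to the equation for $\mu$, where $I$ is its adiabatic invariant. So the oscillation changes its own phase and can move out of resonance.

We exploit this with a degree argument on a set bounded by two nonresonant level sets of $\Theta$. For $q=p$ the oscillation alone balances the term $V\mu$. Its initial phase is then found as a critical point of a function on a circle, as in the classical method of Poincaré and Birkhoff.

## 2. The ansatz

Let $q=p+\beta\rho^2$. It suffices to find $u$ with $u_+\not\equiv0$ and
$$\mathcal S(u):=\rho^2(\Delta_g-h)u+u_+^q=0.$$
Indeed, then $u>0$ by the maximum principle, and $\rho^{-2/(q-1)}u=(1+o(1))\rho^{-m}u$ solves (1.1).

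We use a parallel normal frame along $\Gamma$. Components of normal fields are periodic up to the holonomy. All constructions below are $O(N)$-equivariant, and hence globally defined.

With the convention that $R_{ijij}$ is a sectional curvature, put $K_{jl}=R_{0j0l}$ and $S_{jl}=\sum_{i=1}^NR_{ijil}$. The Jacobi equation is $\ddot d+Kd=0$, and $\operatorname{tr}(S+3K)=\mathrm{Scal}_g+\mathrm{Ric}(\dot\gamma,\dot\gamma)$. The standard expansions
$$g_{00}=1-K_{kl}x_kx_l+O(|x|^3),\quad g_{0j}=O(|x|^2),\quad g_{ij}=\delta_{ij}-\tfrac13R_{ikjl}x_kx_l+O(|x|^3)$$
give
$$\Delta_g=g^{00}\partial_t^2+\Delta_x+\mathcal Q+O(|x|^2)\partial_t\partial_x+O(|x|)\partial_t+O(|x|^3)\partial_x^2+O(|x|^2)\partial_x,\tag{2.1}$$
$$\mathcal Q=\tfrac13R_{ikjl}x_kx_l\partial_{ij}-(\tfrac23S+K)_{jl}x_l\partial_j .$$
The $t$-derivatives of the coefficients obey the same bounds.

Write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R^N)$ product and $\langle y\rangle=1+|y|$. Set
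$$\Lambda=m+y\cdot\nabla,\qquad Z_j=\partial_jw\ \ (1\le j\le N),\qquad Z_{N+1}=\Lambda w.$$
These functions lie in $L^2$ because $N\ge5$. We use the following standard facts [1, 5].

- The functions $Z_1,\dots,Z_{N+1}$ span $\ker L$.
- The normalized eigenfunction $Z_0$, with $LZ_0=\lambda Z_0$, is radial. It decays exponentially, as do its derivatives.
- $L\le0$ on $Z_0^\perp$.

The $Z_j$ are mutually orthogonal. Put $\lambda_0=\lambda$ and $\lambda_j=0$ for $j\ge1$.

Our parameters are triples $P=(\mu,d,z)$ consisting of a positive function, a normal field and a complex function on $\Gamma$. Given $C_0$, call $P$ *admissible* if
$$\|1/\mu\|_\infty+\|\mu\|_{C^1}+\|d\|_{C^1}+\|z\|_{L^\infty}\le C_0.$$
All estimates below hold for small $\rho$, uniformly over admissible $P$. Set
$$a=\operatorname{Re}z,\qquad v=-\omega\operatorname{Im}z,\qquad y=\frac{x/\rho-d}{\mu},\qquad f^\sharp(t,x)=\mu^{-m}f(y).$$
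Fix a radial cutoff $\chi(x)\ge0$, supported in the tube and equal to $1$ near $0$. Define
$$F=w+\rho aZ_0,\qquad U=\chi F^\sharp,\qquad W=\chi w^\sharp .$$

Call $P$ *regular* if $\mu,d,a\in C^2$ and $v=\rho\mu\dot a$. In that case put
$$\alpha_0=-\mu\dot v-\lambda a/\rho,\qquad \alpha'=(\alpha_1,\dots,\alpha_N)=\mu\ddot d,\qquad\alpha_{N+1}=\mu\ddot\mu .$$
The relation $v=\rho\mu\dot a$ and the definition of $\alpha_0$ are together equivalent to
$$\dot z=\frac{i\omega z}{\rho\mu}+\frac{i\alpha_0}{\omega\mu}.\tag{2.2}$$
Let $D=\dot\mu\Lambda+\dot d\cdot\nabla$. For $f=f(y)$ we have $\partial_tf^\sharp=-\mu^{-1}(Df)^\sharp$. Hence $\partial_tU=\chi\mu^{-1}(vZ_0-DF)^\sharp$ and
$$\partial_t^2U=\frac\chi{\mu^2}\Big[(D+\dot\mu)DF-v(2D+\dot\mu)Z_0-\frac{\lambda a}\rho Z_0-\alpha_0Z_0-\alpha'\!\cdot\!\nabla F-\alpha_{N+1}\Lambda F\Big]^\sharp.\tag{2.3}$$
Therefore
$$\mathcal S(U)=\rho^2\Big(E-\sum_{j=0}^{N+1}\alpha_jY_j\Big),\qquad (Y_0,\dots,Y_{N+1})=g^{00}\chi\mu^{-2}(Z_0,\nabla F,\Lambda F)^\sharp.\tag{2.4}$$
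Here $E$ is an explicit function of $\rho,t,x$ and of the values at $t$ of $\mu,\dot\mu,d,\dot d,a,v$. We use the same expression to define $E$ for all admissible $P$, regular or not.

**Lemma 4.** *We have $|E|+|Y_j|\le Cr^{2-N}$. Uniformly for bounded $y$, we have $\mu^{m+2}Y_j=Z_j+o(1)$ and $\mu^{m+2}E=\mathcal E+o(1)$, where*
$$\mathcal E=(D+\dot\mu)Dw+\mu^2(\mathcal Qw-hw)+\beta w^p\log(\mu^{-m}w)-v(2D+\dot\mu)Z_0+\tfrac{p(p-1)}2a^2w^{p-2}Z_0^2 .$$
*In this formula $h=h(\gamma(t))$, and $\mathcal Q$ acts in $y$, with $x$ replaced by $y+d/\mu$.*

*Proof.* Insert (2.3) into (2.1). Where $\chi=1$, the terms of $\mu^{m+2}E$ that are not individually bounded combine to
$$\rho^{-2}\big(\Delta F+\mu^{-m\beta\rho^2}F^q-\rho\lambda aZ_0\big).$$
Use $\Delta w+w^p=0$, $LZ_0=\lambda Z_0$ and $|Z_0|\le Cw$. By Taylor's formula, this expression equals the third and fifth terms of $\mathcal E$, up to $O(\rho\langle y\rangle^{2-N})$.

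The other terms of $\mathcal E$ come from (2.3), $\mathcal Q$ and $h$. The remainders in (2.1), and the error in replacing $g^{00}$ by $1$, contribute $O(\rho r^{3-N})$. This is locally $o(1)$, and it is $O(r^{2-N})$ because $\rho r\le C$. Where $\chi\ne1$, all terms are $O(\rho^{N-2})$. The claims on $Y_j$ are immediate. ∎

Put $B=\|Z_{N+1}\|_2^2$ and $b_1=\lambda/(2B)$.

**Lemma 5.** *The coefficients $\mathcal E_j=\langle\mathcal E,Z_j\rangle/\|Z_j\|_2^2$ have the form*
$$\begin{aligned}\mathcal E_0&=\dot\mu v+\mathrm{const}\cdot a^2+G_0,\\ \mathcal E_j&=-\mu(Kd)_j+vG_j\qquad(1\le j\le N),\\ \mathcal E_{N+1}&=V\mu^2+\beta b+2b_1a^2+Q+vG_{N+1}.\end{aligned}$$
*The $G_j$ are continuous functions of $(t,\mu,\dot\mu,d,\dot d)$. The term $Q$ is a quadratic form in $(d,\dot d)$ with coefficients smooth in $t$.*

*Proof.* The operators $\Lambda+1$ and $D+\dot\mu$ are skew-symmetric. So $\langle(2D+\dot\mu)Z_0,Z_0\rangle=-\dot\mu$, which gives $\mathcal E_0$. Next,
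$$(D+\dot\mu)Dw=\dot\mu^2(\Lambda+1)\Lambda w+2\dot\mu(\Lambda+1)(\dot d\cdot\nabla w)+(\dot d\cdot\nabla)^2w.$$
By skew-symmetry and parity, the first two terms are orthogonal to $Z_1,\dots,Z_{N+1}$. Among these modes, the last term contributes only to $Q$.

Since $w$ is radial, the symmetries of the curvature tensor give
$$\mu^2\mathcal Qw=-\mu^2(\tfrac13S+K)_{jl}y_l\partial_jw-\mu Kd\cdot\nabla w+\tfrac13R_{ikjl}d_kd_l\partial_{ij}w.$$
The formula for $\mathcal E_j$, $1\le j\le N$, follows by parity.

Let $J=\int w^2$. Under the probability measure $w^2dy/J$, the function $X=(1+|y|^2)^{-1}$ has the Beta$(\frac N2-2,\frac N2)$ distribution. Its first two moments are $\frac{N-4}{2(N-2)}$ and $\frac{N-4}{4(N-1)}$. Since $\Lambda w=m(2X-1)w$ and $w^{p-1}=N(N-2)X^2$, we get
$$\langle w,\Lambda w\rangle=-J,\qquad B=\frac{(N-2)(N+2)}{4(N-1)}J,$$
$$\langle y\cdot\nabla w,\Lambda w\rangle=\frac{3N(N-2)}{4(N-1)}J,\qquad\int w^{p+1}=\frac{N(N-2)(N-4)}{4(N-1)}J.$$
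The first three identities produce the term $V\mu^2$.

Finally let $w_\tau=\tau^mw(\tau\,\cdot)$. Differentiate at $\tau=1$ the quantities $\int w_\tau^{p+1}$ and $\int w_\tau^{p+1}\log w_\tau$, and the eigenvalue $\tau^2\lambda$ of $\Delta+pw_\tau^{p-1}$. This gives
$$\langle w^p,\Lambda w\rangle=0,\qquad\langle w^p\log w,\Lambda w\rangle=\frac m{p+1}\int w^{p+1}=bB,$$
$$p(p-1)\langle w^{p-2}Z_0^2,\Lambda w\rangle=2\lambda .$$
These identities yield the remaining terms. ∎

## 3. Reduction to equations on $\Gamma$

Choose $Z_j^*\in C_c^\infty(\mathbb R^N)$ with $\langle Z_i,Z_j^*\rangle=\delta_{ij}$. We take $Z_0^*$ and $Z_{N+1}^*$ radial. For $1\le j\le N$ we take $Z_j^*$ to be one fixed radial function times $y_j$. Define
$$c_j[\phi](t)=(\lambda+1)\int\mu^m\phi\big(t,\rho(\mu y+d)\big)Z_j^*(y)\,dy,$$
$$\mathcal P=\rho^2(-\Delta_g+h),\qquad\mathcal B\phi=pW^{p-1}\phi-\sum_jc_j[\phi]Y_j,\qquad\mathcal L=\mathcal P-\mathcal B.$$
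The terms $c_j[\phi]Y_j$ take the place of the usual orthogonality conditions. For functions on $M$ let $\|f\|_\nu=\|r^\nu f\|_{L^\infty}$.

For $0<\nu<N-2$, integration in $s$ and the usual convolution estimate give
$$\int_{\mathbb R\times\mathbb R^N}(|s|+|y-y'|)^{1-N}\langle y'\rangle^{-\nu-2}\,ds\,dy'\le C\langle y\rangle^{-\nu}.\tag{3.1}$$
The Green function of $-\Delta_g+h$ is bounded by $C\operatorname{dist}^{1-N}$. Rescaling the tube by $1/\rho$ and using (3.1), we obtain
$$\|\mathcal P^{-1}f\|_{N-4}\le C\|f\|_{N-2}.\tag{3.2}$$
Here the contributions involving a point outside the tube are $O(\rho^{N-4})\|f\|_{N-2}$, which is consistent with (3.2).

**Lemma 6.** *Let $\phi(s,y)$ be continuous on $\mathbb R\times\mathbb R^N$, with $|\phi|\le C\langle y\rangle^{4-N}$ and*
$$(\partial_s^2+L)\phi=\sum_jc_j(s)Z_j,\qquad c_j=(\lambda+1)\langle\phi(s,\cdot),Z_j^*\rangle.$$
*Then $\phi=0$.*

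*Proof.* Let $\mathcal Z=\operatorname{span}(Z_0,\dots,Z_{N+1})$.

*Step 1.* Suppose that $|f|\le C\langle y\rangle^{4-N}$ and $(\partial_s^2+L)f=c(s)Z_0$. We claim that $f(s,\cdot)\in\mathcal Z$ for all $s$.

Subtracting $\langle f,Z_0\rangle Z_0$, we may assume $c=0$. Then $f$ is the Newtonian potential in $\mathbb R^{N+1}$ of $pw^{p-1}f=O(\langle y\rangle^{-N})$. Indeed, the difference is bounded and harmonic, and it tends to $0$ as $|y|\to\infty$.

By (3.1) and interior estimates, $f$ and its derivatives are $O(\langle y\rangle^{-\nu})$ for every $\nu<N-2$. As $N-2>N/2$, they are bounded in $L^2(dy)$. The component $f^\perp$ orthogonal to $\mathcal Z$ satisfies
$$\tfrac12\partial_s^2\|f^\perp\|_2^2=\|\partial_sf^\perp\|_2^2-\langle Lf^\perp,f^\perp\rangle\ge0.$$
A bounded convex function is constant. Hence $\langle Lf^\perp,f^\perp\rangle=0$, and so $f^\perp=0$.

*Step 2.* Suppose that a solution as in the lemma has the form $\sum\phi_j(s)Z_j$. Then $\phi_j''=(\lambda+1-\lambda_j)\phi_j$. The $\phi_j$ are bounded, so they vanish.

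*Step 3.* For $l>0$, the second difference $\phi^l=\phi(s+l,y)-2\phi(s,y)+\phi(s-l,y)$ also satisfies the hypotheses. Its coefficients are $k_j''$, where $k_j=c_j*(l-|s|)_+$ is bounded. Step 1 applies to $\phi^l-\sum_{j\ge1}k_jZ_j$, and then Step 2 gives $\phi^l=0$.

So $\phi$ is affine in $s$. Being bounded, it is independent of $s$. Let $\chi_R(y)$ be a standard cutoff between radii $R$ and $2R$. Then
$$\int\langle y\rangle^{4-N}\,|(L-\lambda_j)(\chi_RZ_j)|\,dy\le CR^{4-N}.\tag{3.3}$$
Testing the equation with $\chi_RZ_j$ and letting $R\to\infty$ gives $c_j=0$ for $j\ge1$. Steps 1 and 2 now give $\phi=0$. ∎

**Lemma 7.** *For $f\in L^\infty(M)$, the equation $\mathcal L\phi=f$ has a unique continuous solution, and $\|\phi\|_{N-4}\le C\|f\|_{N-2}$.*

*Proof.* The operator $\mathcal P^{-1}\mathcal B$ is compact on $C^0(M)$, so it suffices to prove the estimate. Suppose that $\|\phi\|_{N-4}=1$ and $\|\mathcal L\phi\|_{N-2}\to0$ along a sequence $\rho\to0$.

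For arbitrary points $t_\rho$, use the coordinates
$$t=t_\rho+\rho\mu(t_\rho)s,\qquad x=\rho\big(\mu(t_\rho)y+d(t_\rho)\big).$$
By elliptic estimates, a subsequence of $\mu(t_\rho)^m\phi$ converges locally uniformly to a function as in Lemma 6, hence to $0$. Thus $\sup_{r\le R}|\phi|\to0$ for every $R$. For large $R$,
$$\|\mathcal B\phi\|_{N-2}\le C_R\sup_{r\le R}|\phi|+CR^{-2}.$$
Hence $\|\mathcal P\phi\|_{N-2}\to0$, contradicting (3.2). ∎

Set
$$\mathcal N(\phi)=\rho^{-2}\big[(U+\rho^2\phi)_+^q-U^q\big]-pW^{p-1}\phi.$$
On a fixed ball $\|\phi\|_{N-4}\le C_1$ we have $U+\rho^2|\phi|\le Cr^{2-N}$. The Lipschitz constant of $\mathcal N$ on this ball, from $\|\cdot\|_{N-4}$ to $\|\cdot\|_{N-2}$, is at most
$$\sup_\phi\,\sup_M\ r^2\big|q(U+\rho^2\phi)_+^{q-1}-pW^{p-1}\big|=o(1).\tag{3.4}$$
Indeed, the expression tends to $0$ on $\{r\le R\}$ and is at most $C/R$ elsewhere. Also $\mathcal N(0)=0$. By Lemmas 4 and 7 and the contraction principle, for suitable $C_1$ the equation
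$$\mathcal L\phi=E+\mathcal N(\phi)\tag{3.5}$$
has a unique solution $\phi=\phi(P)$ in this ball.

From now on $c_j=c_j[\phi(P)]$ and $c'=(c_1,\dots,c_N)$. These functions are uniformly bounded in $C^0$. They depend continuously on $\rho>0$ and on $P\in C^1\times C^1\times L^\infty$, because the data in (3.5) do. For regular $P$, (2.4) and (3.5) give
$$\mathcal S(U+\rho^2\phi)=\rho^2\sum_j(c_j-\alpha_j)Y_j.\tag{3.6}$$
In view of (2.2), it is enough to solve
$$\mu\ddot\mu=c_{N+1},\qquad\mu\ddot d=c',\qquad\dot z=\frac{i\omega z}{\rho\mu}+\frac{ic_0}{\omega\mu}.\tag{3.7}$$
Admissible solutions of (3.7) with $d\to0$ give solutions of (1.1) that bubble at scale $\rho\mu$.

## 4. Averaging

For $0\le t\le\ell$ put
$$s(t)=\int_0^t\frac{dt'}{\rho\mu},\qquad\psi=\omega s.$$

**Lemma 8.** *Consider admissible parameters along a sequence $\rho\to0$. Suppose that $(\mu,d)$ converges in $C^1$ and that $e^{-i\psi}z\to A$ almost everywhere. Denote the limits again by $\mu,d$. Then, weak-$*$ in $L^\infty(0,\ell)$,*
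$$c_{N+1}\rightharpoonup V\mu^2+\beta b+b_1|A|^2+Q,\qquad c'\rightharpoonup-\mu Kd,\qquad e^{-i\psi}c_0\rightharpoonup\tfrac{i\omega}2\dot\mu A.$$

*Proof.* We first show that
$$e^{-i\sqrt{\lambda_j}\,s}(c_j-\mathcal E_j)\rightharpoonup0.\tag{4.1}$$
Let $\mu_\flat,d_\flat$ be mollifications of $\mu,d$ at scale $\sqrt\rho$. They differ from $\mu,d$ by $O(\sqrt\rho)$. Their first derivatives are $O(1)$, and their second derivatives are $O(\rho^{-1/2})$. Put
$$\tilde\phi(s,y)=\mu_\flat^m\,\phi\big(t,\rho(\mu_\flat y+d_\flat)\big).$$
In these coordinates, $\rho\partial_x=\mu_\flat^{-1}\nabla_y$ and
$$\rho\partial_t=\mu^{-1}\partial_s-\rho\mu_\flat^{-1}(\dot\mu_\flat y+\dot d_\flat)\cdot\nabla_y.$$
So on $|y|\le2R$ the coefficients of the operator $\tilde\phi\mapsto\mu_\flat^{m+2}\rho^2\Delta_g\phi$ converge uniformly to those of $\partial_s^2+\Delta_y$.

Interior estimates bound $\tilde\phi$ in $W^{2,2}((s_0,s_0+1)\times B_{2R})$, uniformly in $s_0$. By (3.4), (3.5) and Lemma 4,
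$$(\partial_s^2+L)\tilde\phi+\mathcal E-\sum_ic_iZ_i\to0$$
in $L^2$ of these cylinders, uniformly in $s_0$.

Let $\vartheta\in C_c^\infty(0,\ell)$. Multiply by $\rho\mu_\flat\vartheta(t)e^{-i\sqrt{\lambda_j}s}\chi_RZ_j$ and integrate by parts in $(s,y)$. The $s$-interval has length $O(1/\rho)$, and $\rho\mu_\flat\,ds=(1+o(1))\,dt$. The first two $s$-derivatives of $\mu_\flat\vartheta$ are $o(1)$. Using (3.3) and $\int_{|y|>R}\langle y\rangle^{4-2N}dy\le CR^{4-N}$, we obtain
$$\limsup_{\rho\to0}\Big|\int_0^\ell\vartheta\, e^{-i\sqrt{\lambda_j}s}(c_j-\mathcal E_j)\,dt\Big|\le CR^{4-N}.$$
Letting $R\to\infty$ proves (4.1).

For every integer $k\ne0$, integration by parts gives $e^{ik\psi}\rightharpoonup0$. Since $z-Ae^{i\psi}\to0$ boundedly almost everywhere, it follows that
$$v\rightharpoonup0,\qquad a^2\rightharpoonup\tfrac12|A|^2,\qquad e^{-i\psi}a^2\rightharpoonup0,\qquad e^{-i\psi}v\rightharpoonup\tfrac{i\omega}2A.$$
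Now apply Lemma 5. ∎

## 5. Proof of Theorem 1

Here $\beta=\pm1$ and $\rho=\sqrt\varepsilon$. By the *degree of $(E_{\beta,I})$* we mean the Leray–Schauder degree in $C^1(\Gamma)$ of
$$\mu\mapsto\mu-(1-\partial_t^2)^{-1}\big(\mu-V\mu-\beta b/\mu-I/\mu^2\big).$$

### 5.1. A degree criterion

**Proposition 9.** *Let $\mathcal O\subset C^1(\Gamma)$ be a bounded open set of functions with a common positive lower bound. Let $I_*>0$ and $\Theta_-<\Theta_+$. Assume:*

1. *If $\mu\in\overline{\mathcal O}$ solves $(E_{\beta,I})$, with $0\le I\le I_*$ and $\Theta_-\le\Theta(\mu)\le\Theta_+$, then $\mu\in\mathcal O$ and $I<I_*$.*
2. *No solution $\mu\in\overline{\mathcal O}$ of $(E_{\beta,0})$ has $\Theta(\mu)=\Theta_\pm$.*
3. *The degree of $(E_{\beta,0})$ on $\mathcal O\cap\{\Theta_-<\Theta<\Theta_+\}$ is nonzero.*

*Then (3.7) has an admissible solution for every small $\rho$. As $\rho\to0$, we have $d\to0$, the functions $\mu$ are precompact in $C^1$, and each limit lies in $\overline{\mathcal O}$ and solves $(E_{\beta,I})$ for some $I\in[0,I_*]$.*

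For the proof we use the following homotopy, with $0\le\tau\le1$:
$$\begin{aligned}\mu\ddot\mu&=\tau c_{N+1}+(1-\tau)(V\mu^2+\beta b+b_1|z|^2),\\ \mu\ddot d&=\tau c'-(1-\tau)\mu Kd,\\ \dot z&=\frac{i\omega z}{\rho\mu}+\tau\frac{ic_0}{\omega\mu}-(1-\tau)\frac{\dot\mu z}{2\mu}.\end{aligned}\tag{5.1}$$

**Lemma 10.** *Take admissible solutions of (5.1), with $\rho\to0$ and arbitrary $\tau$. Along a subsequence, $d\to0$ in $C^1$, the function $b_1\mu|z|^2$ converges uniformly to a constant $I\ge0$, and $\mu$ converges in $C^1$ to a solution of $(E_{\beta,I})$. If $\omega\Theta(\mu)/\rho\in\pi+2\pi\mathbb Z$ along the sequence, then $I=0$.*

*Proof.* By (5.1), $\mu$ and $d$ are bounded in $C^2$, and $e^{-i\psi}z$ is bounded in $C^1[0,\ell]$. So Lemma 8 applies to a subsequence, with $e^{-i\psi}z\to A$ uniformly.

In the limit $\ddot d+Kd=0$. Hence $d=0$ and $Q=0$. The other two limit equations are
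$$\dot A=-\frac{\dot\mu A}{2\mu},\qquad \mu\ddot\mu=V\mu^2+\beta b+b_1|A|^2.$$
Thus $\sqrt\mu A$ is constant, and $\mu$ solves $(E_{\beta,I})$ with $I=b_1\mu|A|^2$.

If $\psi(\ell)\in\pi+2\pi\mathbb Z$, the periodicity of $z$ gives $A(\ell)=-A(0)$. Since $\sqrt\mu A$ is constant, $A=0$. ∎

*Proof of Proposition 9.* Choose $\Theta^\rho_\pm\to\Theta_\pm$ with $\omega\Theta_\pm^\rho/\rho\in\pi+2\pi\mathbb Z$. In $C^1\times C^1\times C^0$ let
$$\Omega_\rho=\big\{\mu\in\mathcal O,\ \ \Theta_-^\rho<\Theta(\mu)<\Theta_+^\rho,\ \ \|d\|_{C^1}<1,\ \ \max b_1\mu|z|^2<I_*\big\}.$$
Its closure consists of admissible parameters, for a fixed $C_0$. Divide the first two equations of (5.1) by $\mu$ and invert $1-\partial_t^2$. In the third equation invert $1+\partial_t$. This turns (5.1) into a compact homotopy of fixed point problems on $\overline{\Omega_\rho}$.

For small $\rho$ there is no solution on $\partial\Omega_\rho$. Otherwise, apply Lemma 10 to a sequence of such solutions. There are three cases.

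- $\|d\|_{C^1}=1$ contradicts $d\to0$.
- $\mu\in\partial\mathcal O$, or $\max b_1\mu|z|^2=I_*$, contradicts assumption 1.
- $\Theta(\mu)=\Theta^\rho_\pm$ forces $I=0$, which contradicts assumption 2.

It remains to compute the degree at $\tau=0$. Consider
$$\mu\ddot\mu=V\mu^2+\beta b+\sigma b_1|z|^2,\qquad\ddot d+Kd=0,\qquad\dot z+\delta z=\sigma\Big(\frac{i\omega}{\rho\mu}-\frac{\dot\mu}{2\mu}\Big)z.$$
Move $(\sigma,\delta)$ along straight segments from $(1,0)$ to $(1,1)$, and then to $(0,1)$. We have $\partial_t(\mu^\sigma|z|^2)=-2\delta\mu^\sigma|z|^2$. So for $\delta>0$ every periodic solution has $z=0$. It then solves (5.1) with $\tau=0$, and hence is not on $\partial\Omega_\rho$.

At $(\sigma,\delta)=(0,1)$ the system decouples, and the equations for $d$ and $z$ are linear and invertible. The degree is therefore, up to sign, that of $(E_{\beta,0})$ on $\mathcal O\cap\{\Theta^\rho_-<\Theta<\Theta^\rho_+\}$. By assumptions 2 and 3 and excision, it is nonzero for small $\rho$.

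So (5.1) is solvable at $\tau=1$. Lemma 10 gives the remaining assertions. ∎

### 5.2. Cases (a) and (b)

Let $\mu_0$ be a nondegenerate twisting solution, for either sign of $\beta$. Take a small ball $\mathcal O$ around $\mu_0$. For small $I$, the only solution of $(E_{\beta,I})$ in $\overline{\mathcal O}$ is $\mu_I\in\mathcal O$.

By analyticity, $\Theta(\mu_{I_*})\ne\Theta(\mu_0)$ for all small $I_*>0$. Proposition 9 applies with
$$\Theta_\pm=\Theta(\mu_0)\pm\tfrac12|\Theta(\mu_{I_*})-\Theta(\mu_0)|,$$
and the degree is $\pm1$. Letting $I_*\to0$ sufficiently slowly as $\rho\to0$, we get solutions with $\mu\to\mu_0$. This proves (b).

For either sign of $\beta$, let $L_0=-\partial_t^2+V-\beta b\mu_0^{-2}$. Differentiating $(E_{\beta,I})$ gives
$$\frac d{dI}\Theta(\mu_I)\Big|_{I=0}=\int_0^\ell\mu_0^{-2}\,L_0^{-1}(\mu_0^{-2})\,dt.\tag{5.2}$$

Now let $\beta=-1$. If $\mu_0$ exists, testing its equation with the first eigenfunction of $-\partial_t^2+V$ shows that this operator is positive definite. Conversely, if the operator is positive definite, small and large multiples of that eigenfunction are sub- and supersolutions, so $\mu_0$ exists.

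In this situation $L_0$ is positive definite and (5.2) is positive. Hence $\mu_0$ is automatically nondegenerate and twisting. This proves (a).

### 5.3. Case (c)

Existence for repulsive singular equations under nonresonance conditions goes back to [4] and to Zhang [7]. We need bounds that are also uniform in $I$.

**Lemma 11.** *Let $V$ range over a compact set of elliptic potentials in $C^0(\Gamma)$, and fix $\Theta_->0$. Consider solutions of $(E_{\beta,I})$ in either of two cases:*

- *$(\beta,I)=(1,0)$ or $(\beta,I)=(0,1)$;*
- *$\beta=1$, $I\ge0$ and $\Theta(\mu)\ge\Theta_-$.*

*Then $I$, $\|\mu\|_{C^2}$ and $\|1/\mu\|_\infty$ are uniformly bounded.*

*Proof.* Let $\bar\mu=\max\mu$. Multiplying the equation by $\mu$ and integrating gives $I\Theta(\mu)\le C\bar\mu^2$. So $I\le C(1+\bar\mu^2)$ in all cases.

Suppose that $\bar\mu\to\infty$. Put $\nu=\mu/\bar\mu\le1$ and
$$f=\frac{\beta b}{\bar\mu^2\nu}+\frac I{\bar\mu^3\nu^2},\qquad G=-\frac{\beta b}{\bar\mu^2}\log\nu+\frac I{\bar\mu^3\nu},\qquad H=\dot\nu^2+2G.$$
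Then $f,G\ge0$, $\ddot\nu=V\nu+f$ and $\dot H=2V\nu\dot\nu$. Integration gives $\int f\le C$, and hence $|\dot\nu|\le C$. At a maximum point $t_0$ of $\nu$ we have $H=2I/\bar\mu^3\to0$. So $H$ and $G$ are bounded.

Fix $\eta>0$. On the set $\{G\ge2\eta\}$, one of the two terms of $G$ is at least $\eta$. Accordingly,
$$f\ge b\bar\mu^{-2}e^{\eta\bar\mu^2/b}\qquad\text{or}\qquad f\ge\eta^2\bar\mu^3/I.$$
Both lower bounds tend to infinity. Since $\int f\le C$, we get $G\to0$ in measure, and hence in $L^1$. Also $\nu f\le b\bar\mu^{-2}+G\to0$ in $L^1$.

The periodic matrix $X=\begin{pmatrix}\nu^2&\nu\dot\nu\\ \nu\dot\nu&H\end{pmatrix}$ satisfies
$$\dot X=\mathsf AX+X\mathsf A^{T}+(\nu f-2G)\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathsf A=\begin{pmatrix}0&1\\V&0\end{pmatrix}.$$
Moreover $X(t_0)\to e_1e_1^T$. Pass to a subsequence along which $V$ and $t_0$ converge. The limiting monodromy $\mathsf M$, based at $\lim t_0$, satisfies $\mathsf Me_1e_1^T\mathsf M^T=e_1e_1^T$. So $\mathsf Me_1=\pm e_1$, contradicting ellipticity.

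Thus $\bar\mu$ and $I$ are bounded. Integrating the equation bounds $\int(\beta b/\mu+I/\mu^2)$. This bounds $\Theta(\mu)$ and $\|\ddot\mu\|_{L^1}$, and hence $\|\dot\mu\|_\infty$. The inequality
$$\Theta(\mu)\ge\int_0^\ell(\min\mu+Ct)^{-1}dt$$
then bounds $\min\mu$ from below. The $C^2$ bound follows from the equation. ∎

**Lemma 12.** *If $V$ is elliptic, then $(E_{1,0})$ and $(E_{0,1})$ each have total degree $\pm1$.*

*Proof.* We use the Ermakov–Pinney representation of Hill's equation, as in [7]. There is a complex Floquet solution of the form $f\exp(i\int f^{-2})$, with $f>0$ periodic. Then $V=\ddot f/f-f^{-4}$, and the trace of the monodromy is $2\cos\int_0^\ell f^{-2}$.

Deform $f^{-2}$ linearly to its mean value. This deforms $V$ to a negative constant without changing the trace. By Lemma 11 the degree is unchanged.

For constant $V$, add a damping term $\delta\dot\mu$, with $0\le\delta\le1$. For $\delta>0$, multiplication by $\dot\mu$ shows that the only periodic solution is the unique constant one. At $\delta=1$ its linearization is $-\partial_t^2+\partial_t-c$ with $c>0$, which is invertible. ∎

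To prove (c), use Lemma 11 to choose $0<\Theta_-<\Theta_+$ such that every solution of $(E_{1,0})$ has $\Theta_-<\Theta(\mu)<\Theta_+$. By Lemma 11 again, assumption 1 of Proposition 9 holds for
$$\mathcal O=\{\|\mu\|_{C^1}<C,\ \min\mu>1/C\}$$
when $C$ and $I_*$ are large. Lemma 12 gives assumption 3. This completes the proof of Theorem 1. ∎

**Remark 13.** Let $\beta=1$.

(i) Pairs $(V,\mu_0)$ are parametrized by positive $\mu_0\in C^2$, through $V=\ddot\mu_0/\mu_0-b/\mu_0^2$. Join a nondegenerate constant to a given $\mu_0$ by a segment. By the analytic Fredholm theorem, (5.2) is meromorphic along this segment, and it is nonzero at the constant. So (5.2) is nonzero on an open dense set of nondegenerate pairs.

(ii) For any nondegenerate $\mu_0$, twisting or not, solutions exist along a sequence $\varepsilon\to0$. To see this, substitute $\rho=\omega\Theta(\mu)/((2j+1)\pi)$ in (5.1). Then Lemma 10 always gives $I=0$. For large $j$ the same degree computation therefore works on a small ball around $(\mu_0,0,0)$.

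## 6. Proof of Theorem 2

Now $\beta=0$, $q=p$ and $\rho=\rho_j$. Put $\Theta_*=\Theta(\mu_*)$ and $A_*=(b_1\mu_*)^{-1/2}$. Note that $\mu_*\in C^4$.

The averaged system has a circle of solutions $(\mu_*,0,e^{i\theta}A_*)$. For each $\theta$ we solve the problem up to one scalar multiplier. We then choose $\theta$ so that the multiplier vanishes.

### 6.1. Unknowns and equations

The phase $\psi$ has derivative of size $1/\rho$ with respect to $\mu$. To remove this loss, we take a reparametrization of $\Gamma$ as an unknown. Let $\xi=(T,\hat d,\hat A,\kappa,\delta)$, where:

- $T\in C^{2,1/2}$, with $T(t+\ell)=T(t)+\ell$ and $T(0)=0$;
- $\hat d$ is a normal field of class $C^{1,1/2}$;
- $\hat A\in C^{1/2}([0,\ell];\mathbb C)$, with $\hat A(0)\in\mathbb R$;
- $\kappa,\delta\in\mathbb R$.

We work in a small ball $\mathfrak B$ around $\xi_*=(\mathrm{id},0,A_*,0,0)$ in this affine Banach space.

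Fix a smooth function $H(s)$, equal to $1$ for $s\le1/4$ and to $0$ for $s\ge3/4$. For $\theta\in\mathbb R/2\pi\mathbb Z$ put
$$a_\theta(s)=H(s)\cos(\omega s+\theta),\qquad z_\theta=a_\theta-\frac i\omega a_\theta',\qquad f_\theta=a_\theta''+\lambda a_\theta.$$
Then $f_\theta$ is supported in $(0,1)$, and
$$z_\theta(0)=e^{i\theta},\qquad z_\theta'-i\omega z_\theta=-\frac i\omega f_\theta,\qquad\int_0^1f_\theta\sin(\omega s+\theta)\,ds=\omega.\tag{6.1}$$

Given $(\xi,\theta)$, define admissible parameters on $[0,\ell)$ by
$$\mu\circ T=\frac{\mu_*\dot T}{1+\rho\kappa},\qquad d\circ T=\hat d,\qquad A\circ T=\hat A,\qquad z=e^{i(\theta+\psi)}A+\delta z_\theta(s).$$
Then
$$s(T(t))=\Big(\frac1\rho+\kappa\Big)\int_0^t\mu_*^{-1},\qquad\psi(\ell)=2\pi j+\kappa\omega\Theta_*.\tag{6.2}$$

Let $\mathcal F_j(\xi,\theta)$ have the following four components:
$$\dot\mu\Big|_0^{T(t)}-\int_0^{T(t)}\frac{c_{N+1}}\mu,\qquad\dot d\,\Big|_0^{T(t)}-\int_0^{T(t)}\frac{c'}\mu,\qquad A\Big|_0^{T(t)}-\int_0^{T(t)}\frac{ie^{-i(\theta+\psi)}c_0}{\omega\mu},$$
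$$A(0)+\delta-A(\ell)e^{i\kappa\omega\Theta_*}.$$
The first three are regarded as functions in $C^{1/2}[0,\ell]$ that vanish at $0$. The last lies in $\mathbb C$, and it vanishes exactly when $z(0)=z(\ell)$.

Suppose that $\mathcal F_j(\xi,\theta)=0$. By (2.2) and (6.1), $P$ is then regular, with $\alpha_i=c_i$ for $i\ge1$ and $\alpha_0=c_0-\delta f_\theta/\rho$. By (3.6), the function $u=U+\rho^2\phi$ satisfies
$$\mathcal S(u)=\rho\,\delta f_\theta(s)Y_0.\tag{6.3}$$

Define $\mathcal F_\infty(\xi)$ by the same formulas, with $\mu\circ T=\mu_*\dot T$ and with the three integrands replaced by
$$V\mu+\frac{b_1|A|^2+Q}\mu,\qquad-Kd,\qquad-\frac{\dot\mu A}{2\mu}.$$
Changing variables by $T$ in the integrals shows that $\mathcal F_\infty$ is $C^{1,1}$ on $\mathfrak B$. Also $\mathcal F_\infty(\xi_*)=0$.

**Lemma 14.** *The derivative $\mathcal F_\infty'(\xi_*)$ is invertible.*

*Proof.* Modulo compact operators, the derivative is diagonal. It sends a variation $(T_1,d_1,A_1,\kappa_1,\delta_1)$ to
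$$\big(\mu_*(\ddot T_1-\ddot T_1(0)),\ \ \dot d_1-\dot d_1(0),\ \ A_1-A_1(0),\ \ 0\big).$$
The four blocks have indices $-1,0,1,0$. So the derivative is Fredholm of index $0$.

Take an element of the kernel. Let $\mu^\circ,d^\circ,A^\circ$ be the induced variations of $\mu,d,A$. Then $d^\circ$ is a periodic Jacobi field, so $d^\circ=0$. The variation of $\sqrt\mu A$ is constant, and it is real because $A(0)$ is real. Hence the variation $I^\circ$ of $b_1\mu|A|^2$ is constant, and
$$L_*\mu^\circ=-I^\circ\mu_*^{-2},\qquad L_*=-\partial_t^2+V-2\mu_*^{-3}.$$
Since $L_*\mu_*=-3\mu_*^{-2}$ and $L_*$ is invertible, $\mu^\circ=I^\circ\mu_*/3$.

On the other hand, $\mu\circ T=\mu_*\dot T$ forces $\Theta(\mu)=\Theta_*$. Thus $I^\circ=0$, and so $\mu^\circ=0$ and $A^\circ=0$. Linearizing $\dot T=\mu(T)/\mu_*$, $T(0)=0$, gives $T_1=0$. The last component now reads $\delta_1=i\kappa_1\omega\Theta_*A_*(0)$, so $\delta_1=\kappa_1=0$. ∎

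### 6.2. Convergence in the Lipschitz norm

**Lemma 15.** *On a smaller ball, $\mathcal F_j-\mathcal F_\infty$ tends to $0$ uniformly, and so does its Lipschitz constant in $(\xi,\theta)$.*

*Proof.* *Step 1: uniform convergence.* Take any sequence $(\xi_j,\theta_j)$ with $\xi_j\in\mathfrak B$. Along a subsequence, $\theta_j$ converges, $(\mu,d)$ converges in $C^1$, and $A$ converges uniformly. The term $\delta z_\theta(s)$ is supported in $[0,C\rho]$. So Lemma 8 applies.

Primitives of a bounded weak-$*$ null sequence tend to $0$ in $C^{1/2}$, and this persists after composition with $T$. The non-integral terms of $\mathcal F_j$ and $\mathcal F_\infty$ differ by $O(\rho)$. Hence $\mathcal F_j-\mathcal F_\infty\to0$ uniformly on $\mathfrak B$.

*Step 2: weighted Sobolev spaces.* For $\zeta\in M$ let $B_\zeta$ be the ball about $\zeta$ of radius $c\rho r(\zeta)$, with $c$ small and fixed. Put
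$$\|f\|_{\mathcal Y}=\sup_\zeta r(\zeta)^{N-2}\Big(\frac1{|B_\zeta|}\int_{B_\zeta}|f|^{2n}\Big)^{1/(2n)},$$
$$\|\phi\|_{\mathcal X}=\|\phi\|_{N-4}+\rho\|\nabla\phi\|_{N-3}+\rho^2\|\nabla^2\phi\|_{\mathcal Y}.$$

Estimate (3.2) holds with $\|f\|_{\mathcal Y}$ on the right. To see this at a point $\zeta$, use Hölder's inequality on $B_\zeta$. Outside $B_\zeta$, both $\operatorname{dist}(\zeta,\cdot)^{1-N}$ and $r$ are comparable to constants on each ball $\frac14B_{\zeta'}$, so $|f|$ may be replaced by its local averages.

Scaled interior $W^{2,2n}$ estimates then show that $\mathcal P^{-1}:\mathcal Y\to\mathcal X$ is uniformly bounded. Lemma 7 and the identities
$$\mathcal L^{-1}=\mathcal P^{-1}+\mathcal L^{-1}\mathcal B\mathcal P^{-1}=\mathcal P^{-1}+\mathcal P^{-1}\mathcal B\mathcal L^{-1}$$
give the same conclusion for $\mathcal L^{-1}$.

*Step 3: pull-back.* Let $\chi_1$ be a radial cutoff in the tube, equal to $1$ on $\operatorname{supp}\chi$. Define
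$$\Psi(t,x)=\big(t+\chi_1(x)(T(t)-t),\,x\big),$$
extended by the identity. This diffeomorphism of $M$ is $C^2$-close to the identity and preserves $r$. Composition with $\Psi^{\pm1}$ is uniformly bounded on $\mathcal X$ and $\mathcal Y$.

Denote pull-backs by $\Psi$ or $T$ with hats. Then (3.5) becomes
$$\hat{\mathcal L}\hat\phi=\hat E+\hat{\mathcal N}(\hat\phi).$$
Call a quantity *controlled* if it is bounded in $C^{1,1}$ as a function of $(\xi,\theta)$, uniformly in $j$. We check the following in turn.

- The pull-backs of $\mu,\dot\mu,d,\dot d,z$ and $e^{-i(\theta+\psi)}$ are controlled in $L^\infty$. For the last two this follows from (6.2).
- $\hat E$ and $\hat Y_i$ are controlled in $\|\cdot\|_{N-2}$, and $\hat W^{p-1}$ is controlled in the weighted norm $\|\cdot\|_4$. Indeed, derivatives in $\mu,d$ at fixed $x$ act on profiles through $y\cdot\nabla$ and $\nabla$, and derivatives in $T$ fall on $h$ and on the coefficients of (2.1). These operations, and derivatives in $\dot\mu,\dot d,a,v$, preserve the bounds in the proof of Lemma 4. The singular combination there is now $\rho^{-2}(F^p-w^p-p\rho aw^{p-1}Z_0)$, to which Taylor's formula applies.
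- The functionals $\hat\phi\mapsto c_i[\phi]\circ T$ are controlled, because
$$c_i[\phi](T(t))=(\lambda+1)\rho^{-N}\hat\mu^{m-N}\int\hat\phi(t,x)\,Z_i^*\Big(\frac{x/\rho-\hat d}{\hat\mu}\Big)dx.$$
- $\hat{\mathcal P}:\mathcal X\to\mathcal Y$ is controlled. Its coefficients are $\rho^2$ times $C^2$ functions of $T,\dot T,\ddot T$, and $\rho r\le C$.

It follows that $\hat{\mathcal L}$, its inverse, and $\hat\phi_0:=\hat{\mathcal L}^{-1}\hat E\in\mathcal X$ are controlled.

*Step 4: the nonlinear term.* Let $\partial$ be a derivative in a unit direction of $(\xi,\theta)$, taken at fixed $\hat\phi$. Then
$$\partial\hat{\mathcal N}=p\rho^{-2}\big[(\hat U+\rho^2\hat\phi)_+^{p-1}-\hat U^{p-1}\big]\partial\hat U-p\,\partial(\hat W^{p-1})\hat\phi.$$
We have $|\partial\hat U|\le C\hat U$. We also have the elementary inequality
$$U\,\big|(U+f)_+^{p-1}-U^{p-1}\big|\le C(U+|f|)^{p-1}|f|\qquad(U\ge0).$$
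So $|\partial\hat{\mathcal N}|\le Cr^{-N}$. On $\{r\le R\}$, Taylor's formula gives $\partial\hat{\mathcal N}=o(1)$. Hence $\|\partial\hat{\mathcal N}\|_{N-2}=o(1)$.

Now take differences in $\hat\phi=\hat\phi_0+\hat{\mathcal L}^{-1}\hat{\mathcal N}(\hat\phi)$ and use (3.4). First we find that
$$(\xi,\theta)\mapsto\hat\phi\in\mathcal X\ \text{ is bounded and Lipschitz, uniformly in } j.\tag{6.4}$$
Then we find that $\hat\phi-\hat\phi_0$ has norm and Lipschitz constant $o(1)$.

Thus $\mathcal F_j-\mathcal F_\infty$ is a controlled map plus a map with norm and Lipschitz constant $o(1)$. By Step 1 the controlled part tends to $0$ uniformly. By interpolation between $C^0$ and $C^{1,1}$, its derivative tends to $0$ on a smaller ball. ∎

By Lemmas 14 and 15, for large $j$ the map
$$\xi\mapsto\xi-\mathcal F_\infty'(\xi_*)^{-1}\mathcal F_j(\xi,\theta)$$
is a contraction of a small ball around $\xi_*$. Its fixed point $\xi_\theta$ solves $\mathcal F_j(\xi_\theta,\theta)=0$. As $j\to\infty$,
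$$\sup_\theta\|\xi_\theta-\xi_*\|+\operatorname{Lip}(\theta\mapsto\xi_\theta)=o(1).\tag{6.5}$$
Let $u_\theta$ be the corresponding solution of (6.3), and let $\delta_\theta$ be its multiplier.

### 6.3. Choice of the phase

Let
$$\mathcal J(u)=\int_M\Big(\frac{\rho^2}2(|\nabla u|^2+hu^2)-\frac{u_+^{p+1}}{p+1}\Big)dv_g.$$
For fixed $j$, the map $\theta\mapsto u_\theta$ is Lipschitz into $C^0(M)$, by (6.4) and (6.5). By (6.3), $\theta\mapsto\mathcal S(u_\theta)$ is continuous into $C^0(M)$. Moreover,
$$\mathcal J(u_\theta)-\mathcal J(u_{\theta_0})=-\frac12\int\big(\mathcal S(u_\theta)+\mathcal S(u_{\theta_0})\big)(u_\theta-u_{\theta_0})+O(\|u_\theta-u_{\theta_0}\|_\infty^2).$$

Let $\theta_0$ maximize the continuous function $\mathcal J(u_\theta)$ on the circle. Write $\eth$ for the difference quotient between $\theta$ and $\theta_0$, taken at a fixed point of $M$. By (6.3), as $\theta\to\theta_0$,
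$$\eth\mathcal J=-\rho\,\delta_{\theta_0}\int f_{\theta_0}Y_0\,\eth u\,dv_g+o_{\theta\to\theta_0}(1).\tag{6.6}$$
We estimate the integral, letting first $\theta\to\theta_0$ and then $j\to\infty$.

The integrand is supported in $0\le t\le C\rho$. Since $T(0)=0$, (6.5) gives $\eth(T^{-1})=o(\rho)$ there. The functions $\hat\mu,\hat d,\hat A$ are uniformly Lipschitz in $t$; for $\hat A$ this follows from $\mathcal F_j=0$. The functions $\hat s$ and $\hat\phi$ have gradients $O(1/\rho)$. So (6.2), (6.4) and (6.5) give, on this set,
$$\eth\mu,\ \eth d,\ \eth A,\ \eth s=o(1),\qquad\eth\phi=O(1).$$
Since also $\delta$ and $\eth\delta$ are $o(1)$, we obtain
$$\eth a=-A_*(0)\sin(\omega s+\theta_0)+o(1).$$
Consequently,
$$\eth u=\chi\Big[\rho\,\eth a\,Z_0-\mu^{-1}(\eth\mu\,\Lambda+\eth d\cdot\nabla)(w+\rho aZ_0)\Big]^\sharp+O(\rho^2).$$

We have $g^{00}dv_g=(1+O(\rho^2\langle y\rangle^2))(\rho\mu)^{N+1}ds\,dy$. The function $Z_0$ decays exponentially and is orthogonal to $\Lambda w$ and $\nabla w$. So in the $y$-integral, all terms except the first contribute $o(\rho)$. By (6.1),
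$$\int f_{\theta_0}Y_0\,\eth u\,dv_g=-\rho^{N+2}\big(\omega\mu_*(0)A_*(0)+o(1)\big).$$

Suppose that $j$ is large and $\delta_{\theta_0}\ne0$. Then (6.6) shows that $\eth\mathcal J$ has the same strict sign on both sides of $\theta_0$. This is impossible at a maximum.

Hence $\delta_{\theta_0}=0$, and $\mathcal S(u_{\theta_0})=0$. By (6.5), $\mu\to\mu_*$ and $d\to0$. So $u_j=\rho_j^{-m}u_{\theta_0}$ is the required solution. This proves Theorem 2. ∎

### 6.4. Proof of Corollary 3

The map $h\mapsto V$ from $C^2(M)$ to $C^2(\Gamma)$ is affine, continuous and onto, hence open. Coercivity and ellipticity are open conditions.

Every $V\in C^2(\Gamma)$ comes from some $h$ with $-\Delta_g+h$ coercive. Indeed, take $h=1$ outside a thin tube, with a bound independent of the tube. Then $\|h-1\|_{L^{n/2}}$ is small, and Sobolev's inequality gives coercivity. So the set in the corollary is open and nonempty.

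For elliptic $V$, Lemma 12 gives a solution of $(E_{0,1})$. Consider the map
$$\mu\mapsto(\ddot\mu-\mu^{-2})/\mu$$
from positive functions in $C^4(\Gamma)$ to $C^2(\Gamma)$. It is smooth and Fredholm of index $0$. Its regular values are exactly the $V$ for which all solutions of $(E_{0,1})$ are nondegenerate. These values are dense by the Sard–Smale theorem.

Having a nondegenerate solution is an open condition on $V$, by the implicit function theorem. Theorem 2 therefore applies on an open dense subset. ∎
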